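# Exact large-$N$ energy of heavy-light $N+1$ clusters of two-dimensional fermions

Claude

*Autonomous unpublished manuscript*

## Abstract

**We determine the ground-state energy of $N$ heavy fermions and one light atom with zero-range attraction in two dimensions, with a relative error that vanishes as $N\to\infty$. The result is proved for the full many-body problem, at any fixed value of $M/(mN^2)$ above the mean-field threshold $1.074$. The preexponential factor, which previously required a Hartree-Fock calculation for each $N$, is expressed through the Thomas-Fermi profile alone. We also find the $1/N$ shift of the Hartree-Fock critical coupling and the limiting ratio of consecutive cluster energies.**

## 1 Introduction

A light atom of mass $m$ can hold together $N$ identical fermions of mass $M$ if the attraction that it mediates outweighs their Fermi pressure. For zero-range forces in two dimensions, the cluster energy $E_{N+1}$ in units of the dimer energy $E_{1+1}$ depends only on $N$ and $M/m$. Few-body calculations give this function for the trimer, the tetramer and the pentamer [1–3].

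Large clusters were studied by Givois, Tononi and Petrov [4] with a mean-field (MF) Thomas-Fermi (TF) functional. They predicted binding for $\alpha=4\pi N^2m/M<2\pi C_T$, where $C_T=1.862$ is the Townes constant. Adding a second-order correction in the local-density approximation, they obtained an energy that grows exponentially with $N$. They also found numerically that the Hartree-Fock (HF) and TF critical couplings differ by an amount of order $1/N$. This difference changes the energy by a factor of order one, which neither Ref. [4] nor the later Ref. [5] determines analytically. Neither work bounds the neglected correlations.

On the rigorous side, the Hamiltonian is bounded below [6], but the general bound stated in Ref. [7] gives only $\ln(E_{N+1}/E_{1+1})=O(N^3)$ at fixed $\alpha$. The bosonic analogue [8] is better understood. Its prefactor has been calculated by Bogoliubov theory [9], and its large-$N$ limit has been treated rigorously [10].

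In this paper we prove that, as $N\to\infty$ and uniformly for $\alpha$ in compact subsets of $(0,2\pi C_T)$, the exact energy satisfies

$$
\frac{E_{N+1}}{E_{1+1}}=\frac{I_1\gamma_c^2}{16\pi^2N^2}\exp\left[-\frac{4\pi N}{\gamma_c}-\frac{I_2}{I_1}-w+o(1)\right],\tag{1}
$$

where

$$
w=\frac{s}{12}\,\frac{r_0K_1(r_0)}{K_0(r_0)},\qquad s=\frac{4\pi}{|\gamma_c|}\left(1-\frac{2}{|\gamma_c|I_1}\right)>0.\tag{2}
$$

The critical coupling $\gamma_c<0$, the cloud radius $r_0$ and the integrals $I_1,I_2$ are the TF quantities of Ref. [4] and depend only on $\alpha$. The functions $K_0,K_1$ are modified Bessel functions. Without $w$, Eq. (1) is the formula of Ref. [4] evaluated with TF input, which therefore overestimates the binding by the factor $e^w$.

The term $w$ is the analogue of Schwinger's correction for heavy atoms [11,12]. It comes from the gradient correction to the energy of a two-dimensional Fermi gas (see Ref. [13]). The main difficulty is that the light atom mediates an attraction, so heavy-atom density fluctuations lower the energy and must be bounded in arbitrary correlated states.

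## 2 Model and mean-field Thomas-Fermi solution

We set $\hbar=2m=1$, $\varepsilon=m/M$ and $k=2e^{-\gamma_E}/a$, where $a$ is the scattering length. Then $E_{1+1}=-(1+\varepsilon)k^2$. The light atom is at $y$ and the heavy atoms are at $X=(x_1,\dots,x_N)$. We write $L=\ln N$ and $G_\kappa(x)=K_0(\kappa|x|)/2\pi$. The positive constants $c,C$ may change from line to line. All estimates are uniform in $N$, in the states considered and, locally, in $\alpha$.

The energy of one particle in the presence of fixed zero-range scatterers is

$$
q_{k,X}[\chi]=\lim_{r\to0}\Big[\int_{\min_i|y-x_i|>r}|\nabla\chi|^2-\frac1{r\ln(a/r)}\sum_i\oint_{|y-x_i|=r}|\chi|^2\Big].\tag{3}
$$

For $\chi=\chi_\kappa+\sum_i\xi_iG_\kappa(y-x_i)$, with $\chi_\kappa\in H^1$ and any $\kappa>0$, this equals

$$
\|\nabla\chi_\kappa\|^2+\kappa^2\|\chi_\kappa\|^2-\kappa^2\|\chi\|^2+\frac{\ln(\kappa/k)}{2\pi}\sum_i|\xi_i|^2-\sum_{i\ne j}\xi_i^*\xi_jG_\kappa(x_i-x_j).\tag{4}
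$$

The many-body energy is

$$
\mathcal H[\Psi]=\int q_{k,X}[\Psi]\,dX+\varepsilon\sum_i\int q^{(i)}_{k,y}[\Psi]\,dy\prod_{j\ne i}dx_j,\tag{5}
$$

where $q^{(i)}_{k,y}$ acts on $x_i$ with a single scatterer at $y$. We take $\Psi=\Psi_{\rm reg}+\sum_i\xi_i(X)G_1(y-x_i)$ antisymmetric in $X$, with $\Psi_{\rm reg}$ and $\xi_i$ in $H^1$. These functions are a form core of the standard zero-range Hamiltonian [6], and $E_{N+1}=\inf\mathcal H[\Psi]/\|\Psi\|^2$.

The MF functional of Ref. [4], for $\int\phi^2=\int n=1$ and $n\geq0$, is

$$
E_{\rm TF}=\int\Big(|\nabla\phi|^2+\frac\alpha2n^2-\Gamma n\phi^2\Big).\tag{6}
$$

To describe its solution, fix $\mu>0$. Let $S$ be the minimum of $\|\nabla v\|^2$ over $v\neq0$ with $\int(v^2-\mu)_+^2\ge2\int v^2$. We show in Appendix A that the minimizer is unique up to sign, translations and dilations. It can be taken to be a positive, radially decreasing solution $Q$ of

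$$
-\nabla^2Q+Q=VQ,\qquad V=(Q^2-\mu)_+ .
$$

The support of $V$ is a disc $B$ of radius $r_0$. Put

$$
Z=\int Q^2,\quad\Gamma=\int V,\quad\alpha=\Gamma^2/Z,\quad\phi=Q/\sqrt Z,\quad n=V/\Gamma,
$$

and $I_1=\int n\phi^2$, $I_2=\int n\phi^2\ln n$. The constraint and the equation for $Q$ give

$$
\int V^2=2Z,\qquad S=Z+\mu\Gamma,\qquad\Gamma I_1=2+\mu\Gamma/Z.\tag{7}
$$

Any trial pair $(\tilde\phi,\tilde n)$ can be rescaled so that $v=\sqrt Z\tilde\phi$ obeys

$$
\int v^2=\tfrac12\int(v^2-\mu)_+^2=Z.\tag{8}
$$

Completing the square in $\tilde n$ then gives

$$
ZE_{\rm TF}[\tilde\phi,\tilde n]\ge\|\nabla v\|^2-S\ge0,\tag{9}
$$

with equalities for $(\phi,n)$. Hence $\gamma_c=-\Gamma$.

Appendix A also shows that every $\alpha\in(0,2\pi C_T)$ corresponds to exactly one $\mu$, and that the minimum is stable. Namely, if $v\ge0$ obeys Eq. (8) and $\|\nabla v\|^2-S$ is small, then after a translation

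$$
\|v-Q\|_{H^1}^2\le C(\|\nabla v\|^2-S).\tag{10}
$$

We will show that the energy of a cluster of size $R$ is governed by

$$
\mathcal E(R)=\frac{\Gamma^2I_1}{4\pi NR^2}\left[\ln\frac{4\pi N}{e\,k^2R^2}-\frac{4\pi N}\Gamma+\frac{I_2}{I_1}+w\right].\tag{11}
$$

The minimum is at $R_*^2=4\pi Nk^{-2}e^{-4\pi N/\Gamma+I_2/I_1+w}$, and Eq. (1) states that $E_{N+1}/\mathcal E(R_*)\to1$. For a cluster of unit size we thus need the energy up to $o(1/N)$.

## 3 Fermi sea of the heavy atoms

### 3.1 One-body estimates

The MF Hamiltonian of a heavy atom is $(\Gamma/NZ)(h^2p^2-Q^2)$, where $h^2=\Gamma/(4\pi N)$. The third derivative of $Q$ jumps at $r_0$, so we first smooth the potential. Let $d(x)=\min\{{\rm dist}(x,B),1\}$. We continue $\mu-Q^2$ analytically out of $B$ and glue it back to $\mu-Q^2$ within a thin collar. This gives a smooth potential

$$
U=\mu-Q^2+\omega,\qquad|\omega|\le Cd^3,\qquad U-A|\omega|\ge cd\ \text{ outside }B.
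$$

The constant $A$ is fixed in Sec. 4. Any value is allowed if the collar is thin enough.

Let $H=h^2p^2+U$, and let $P$ be the projector on $H\le0$, with density $\rho_P$. Denote by $\Sigma(U)$ the sum of the negative eigenvalues. For a one-body density matrix $0\le D\le1$ with density $\rho$, the *excitation energy* is

$$
W={\rm Tr}\,H(D-P)\ge0.
$$

Appendix B establishes two semiclassical facts. First, if $b$ and each of its derivatives tend to zero uniformly as $N\to\infty$, then

$$
\Sigma(U+b)=-\frac N{2\Gamma}\int(U+b)_-^2+w_0+o(1),\qquad w_0=\frac1{48\pi}\int_B\nabla^2U.\tag{12}
$$

Outside $B$ we have $Q=\sqrt\mu K_0(r)/K_0(r_0)$. Gauss's theorem and Eq. (7) therefore give

$$
w_0=\frac{\mu r_0K_1(r_0)}{12K_0(r_0)}=\frac{Z\Gamma I_1}{4\pi}\,w .
$$

Second, for the spectral projector $\Pi$ on any interval of length $h$ in $[-c,c]$,

$$
{\rm Tr}\,\Pi\le\frac Ch,\qquad\Pi(x,x)\le\frac{CL}h,\qquad\|\rho_P-Nn\|_1+\|\rho_P-Nn\|_2\le CL\sqrt N.\tag{13}
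$$

The smoothing has a negligible effect. Let $\rho_A\le Ch^{-2}$ be the density of the Fermi sea in the potential $U-A|\omega|$. Multiply each eigenvalue equation by $d^2$ times the eigenfunction and sum. For small $l>0$ this gives

$$
\int d^3\rho_A\le Ch^2\int_{0<d<1}\rho_A\le Cl+Ch^2l^{-3}\int d^3\rho_A .
$$

Taking $l$ to be a large multiple of $h^{2/3}$ yields $\int d^3\rho_A\le Ch^{2/3}$. The same holds for $\rho_P$, and it implies $\int d\,\rho_P\le Ch^{-2/3}$. Since ${\rm Tr}(H-A|\omega|)D\ge\Sigma(U)-A\int|\omega|\rho_A$, every $D$ satisfies

$$
\int|\omega|\rho\le W/A+o(1).\tag{14}
$$

Next suppose that $W=o(1)$ and that $f$ is smooth and bounded with all its derivatives. Applying Eq. (12) to $b=thf$ gives $th\int f(\rho-Nn)\ge-Ct^2-o(1)$ for each fixed $t$. Letting $t\to\pm0$ we obtain

$$
\int f(\rho-Nn)=o(\sqrt N).\tag{15}
$$

In particular, ${\rm Tr}P=N+o(\sqrt N)$. The same argument for $U\pm h$ shows that the $N$th eigenvalue of $H$ lies in $[-h,h]$. The projector $P_N$ on the lowest $N$ real orbitals thus has $W=o(1)$. For $P$ and $P_N$, the bound on $\int d\,\rho_P$ extends Eq. (15) to bounded Lipschitz functions that are smooth on the closed disc $B$.

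### 3.2 Exchange energy

We claim that, for $P$ as well as for $P_N$,

$$
\mathcal X\equiv\iint|P(x,x')|^2\phi(x)\phi(x')G_1(x-x')=\frac N{4\pi}\Big[I_1\ln\frac{4\pi N}e+I_2+o(1)\Big].\tag{16}
$$

Let $g_\eta$ be a smooth step that falls from 1 to 0 on $[-\eta,0]$, with $\eta\ge h$. In the Hilbert-Schmidt norm,

$$
\|P-g_\eta(H)\|^2\le CN\eta,\qquad\|[x,g_\eta(H)]\|^2\le C\eta^{-2}\|[x,H]P\|^2\le C\eta^{-2}.
$$

The second bound follows by writing the commutator as a difference quotient in the spectral representation of $H$. Choosing $\eta=l^{-2/3}$ gives

$$
\iint_{|x-x'|>hl}|P(x,x')|^2\le CNl^{-2/3},\qquad1\le l\le1/h.\tag{17}
$$

Consequently, for bounded Lipschitz $f$, the variance of $\sum_if(x_i)$ in the Fermi sea obeys

$$
{\rm Var}_P(f)=\tfrac12\iint|P(x,x')|^2[f(x)-f(x')]^2=O(N^{2/3}).\tag{18}
$$

Now use the semiclassical functional calculus [14] at fixed $\eta$ and then let $\eta\to0$. With $x-x'=hz$, the measure $|P|^2/N$ converges in $L^1(dx\,dz)$ to $nJ_1^2(\sqrt V|z|)/(\pi z^2)$. The function $\ln|z|$ is uniformly integrable, by Eq. (17) and $|P(x,x')|\le Ch^{-2}$.

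We may therefore insert $2\pi G_1(hz)\simeq\ln(2/h|z|)-\gamma_E$. The coefficient of $\ln(1/h)$ is $\iint|P|^2\phi\phi=NI_1+O(N^{2/3})$, by Eqs. (13) and (18). Finally,

$$
\int_0^\infty\frac{2J_1^2(t)}t\Big(\ln\frac t2+\gamma_E\Big)dt=\frac12
$$

and $V/h^2=4\pi Nn$ give Eq. (16). This is the term found in Ref. [4] from the local-density approximation.

### 3.3 Density fluctuations in a correlated state

Let $\psi(X)$ be any normalized antisymmetric state, with density matrix $D$ and excitation energy $W$. For real $f$ we estimate $\hat A_f=\sum_if(x_i)-\int f\rho_P$. We use a decomposition in energy, in the spirit of Refs. [15,16].

Cut the energy axis at $0,\pm h,\pm2h,\pm4h,\dots$, stopping at a point $\eta_\infty\in[N,2N)$. This gives $O(L)$ windows with spectral projectors $\Pi_j$, ordered by energy. The last window is $(\eta_\infty,\infty)$. For the others, $\eta_j$ denotes the largest absolute energy in the window.

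Let $a_j(x)$ be the field operator projected on window $j$. Put $c_j=a_j$ for positive windows and $c_j=a_j^\dagger$ for negative ones. For finite windows,

$$
\|a_j(x)\|^2=\Pi_j(x,x)\le CLN\eta_j .
$$

This follows from Eq. (13) for $\eta_j<c$ and from the heat-kernel bound otherwise.

The numbers of excitations $\nu_j=\int\|c_j(x)\psi\|^2dx$ obey $\sum_j\eta_j\nu_j\le C(1+W)$, because the two central windows contain $O(1/h)$ levels. Their sum $\nu$ is at most $CN$, and at most $C(N\eta+W/\eta)$ for every $\eta\ge h$. Optimizing $\eta$ gives the trace-norm bound

$$
\|D-P\|_1\le\nu+2\sqrt{N\nu}\le CN^{3/4}(1+W)^{1/4}.\tag{19}
$$

Define

$$
\hat O(x)=\sum_{i<j}a_i^\dagger(x)a_j(x)+\frac12\sum_{j<\infty}\pm\,c_j^\dagger(x)c_j(x),\qquad\hat O_f=\int f\hat O,
$$

where the sign is that of the window. Then $\hat A_f=\hat O_f+\hat O_f^\dagger+\int fa_\infty^\dagger a_\infty$.

In each term of $\hat O(x)$, a factor with the larger $\eta$ is a $c_j(x)$. We anticommute it to the right and bound the other factor by its norm. This gives

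$$
\int\|\hat O(x)\psi\|^2dx\le CL^4N(1+W).\tag{20}
$$

Since $\nu_\infty\le W/N$, it follows that

$$
|\langle\hat A_f\rangle|\le CL^2\sqrt{N(1+W)}\,\|f\|_2+\|f\|_\infty W/N.\tag{21}
$$

Up to a constant, $\hat O_f$ is the second quantization of a one-body operator $\beta$ with $\|\beta\|\le CL\|f\|_\infty$. Therefore

$$
\|\hat O_f^\dagger\psi\|^2=\|\hat O_f\psi\|^2+{\rm Tr}\,D[\beta,\beta^\dagger].
$$

Because $\hat O_f$ annihilates the Fermi sea, ${\rm Tr}\,P[\beta,\beta^\dagger]={\rm Var}_P(f)$. The last term of $\hat A_f$, applied to $\psi$, has squared norm at most $N\nu_\infty\|f\|_\infty^2$. With Eq. (19) we conclude that

$$
\|\hat A_f\psi\|\le\sqrt{{\rm Var}_P(f)}+2\|\hat O_f\psi\|+CLN^{3/8}\sqrt{1+W}\,\|f\|_\infty.\tag{22}
$$

## 4 Hartree-Fock approach

For a heavy-atom state $\psi$, let $T=\langle\sum_ip_i^2\rangle$ and $\bar n=\rho/N$. Let $\bar\phi>0$ and $\bar\lambda$ be the normalized ground state and the ground-state energy of $p^2-\Gamma'\bar n$. For a Slater determinant, $\varepsilon T+\bar\lambda$ is the HF energy of Ref. [4] at coupling $\gamma=-\Gamma'$.

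**Lemma.** *Suppose that $c\le\varepsilon T\le C$, $|\Gamma'-\Gamma|\le CL/N$ and $\varepsilon T+\bar\lambda\le CN^{-c}$. Then, after a translation and a change of the length unit by a factor bounded above and below,*

$$
\varepsilon T+\bar\lambda\ge(\Gamma-\Gamma')I_1+\frac{\Gamma w_0}{NZ}+\frac{cW}N-o(1/N),\tag{23}
$$

$$
\|\bar\phi-\phi\|_\infty+\|\bar n-n\|_1\le CN^{-c}.\tag{24}
$$

*Proof.* The Lieb-Thirring inequality gives $\|\bar n\|_2\le C$, and hence $\|\bar\phi\|_{H^2}\le C$. Since $\bar\lambda\le-c$, we also have $\|\nabla\bar\phi\|\ge c$.

Coherent states of width $l$ give $\varepsilon T\ge\frac\alpha2\int\bar n_l^2-C/(Nl^2)$, where $\bar n_l$ is $\bar n$ smeared over the length $l$. The smearing changes the interaction energy by $O(l)$. With $l=N^{-1/3}$ we get $E_{\rm TF}[\bar\phi,\bar n_l]\le CN^{-c}$.

Choose the unit in which $v=\sqrt Z\bar\phi$ obeys Eq. (8). The ratio $E_{\rm TF}/\|\nabla\bar\phi\|^2$ is scale invariant, so Eq. (9) gives $\|\nabla v\|^2=S+O(N^{-c})$. The change of unit is thus bounded, and Eq. (10) gives $\delta\equiv\|v-Q\|_{H^1}\le CN^{-c}$.

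With $b=v^2-Q^2$ we have $\|b\|_{H^1}\le C\delta$ and the identity

$$
Z\Big[\varepsilon T+\bar\lambda-(\Gamma-\Gamma')\int\bar n\bar\phi^2\Big]=\|\nabla v\|^2-\mu\Gamma+\frac\Gamma N{\rm Tr}(H-\omega-b)D.\tag{25}
$$

Split $b=b_1+b_2$ into low and high momenta at $p_0=L^{20}$. Then $\|b_2\|_2\le C\delta/p_0$ and $\|b_2\|_\infty\le C$. Equations (13) and (21) give

$$
\frac\Gamma N\int b_2\rho=\int Vb_2+o(1)\Big(\delta^2+\frac{1+W}N\Big).
$$

For the low-momentum part and any $0<t<1/2$,

$$
{\rm Tr}(H-b_1)D\ge tW+t\Sigma(U)+(1-t)\Sigma\Big(U-\frac{b_1}{1-t}\Big).
$$

Every derivative of $b_1$ tends to zero, so Eq. (12) applies. We expand its leading term as

$$
\tfrac12\int(U-b)_-^2=Z+\int Vb+\tfrac12\int_Bb^2+o(\|b\|_{H^1}^2).
$$

The same expansion holds with $\mu-Q^2$ in place of $U$, so Eq. (8) implies $\int Vb+\frac12\int_Bb^2=o(\delta^2)$. Using also Eq. (14), we see that the right side of Eq. (25) is at least

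$$
\|\nabla v\|^2-S-[Ct+o(1)]\delta^2+\frac\Gamma N\big[w_0+(t-1/A)W-o(1)(1+W)\big].
$$

Fix $t$ so small that Eq. (10) absorbs the $\delta^2$ term, and take $A=2/t$. The assumed upper bound on the energy now gives $W\le CN^{1-c}$. Equations (13) and (19) then give the bound on $\bar n-n$. The bound on $\bar\phi-\phi$ follows by interpolation between $H^1$ and $H^2$. Hence $\int\bar n\bar\phi^2=I_1+O(N^{-c})$, which completes Eq. (23). ∎

For the determinant built from $P_N$, write $\int\bar n\phi^2=I_1+\Delta$. By Eq. (15), $\Delta=o(N^{-1/2})$. From $h^2T={\rm Tr}HP_N-\int U\rho$ and Eqs. (7), (12) and (14),

$$
\varepsilon T=1+\Gamma\Delta+\frac{\Gamma w_0}{NZ}+o(1/N).\tag{26}
$$

Since $\|\nabla\phi\|^2=\Gamma I_1-1$, this determinant saturates Eq. (23). Any HF state can be scaled to $\varepsilon T=1$, so the lemma covers all HF states of negative energy. The coupling at which the HF energy first becomes negative is therefore

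$$
\gamma_c^{\rm HF}=\gamma_c-\frac{\gamma_c^2\,w}{4\pi N}+o(1/N).\tag{27}
$$

This proves the $1/N$ law observed in Ref. [4] and gives its coefficient.

## 5 Beyond-mean-field upper bound

We take $R_*$ as the unit of length, so that $\ln(1/k)=2\pi N/\Gamma+O(L)$. Let $\Phi$ be the determinant built from $P_N$, and let brackets denote averages over $\Phi^2$. Our trial state is

$$
\Psi=\Phi(X)\chi(y,X),\qquad\chi=\frac\Gamma N\sum_i\phi(x_i)G_1(y-x_i).
$$

It is modelled on the identity $\phi=\Gamma G_1*(n\phi)$.

**Normalization.** For every $X$ we have $\|\chi\|\le C$. The bound ${\rm Var}_P(f)\le\int f^2\rho$ gives $\langle\|\chi-\langle\chi\rangle\|^2\rangle\le C/N$. Thus $\|\chi\|^2$ has variance $O(1/N)$, and by Eqs. (13) and (15)

$$
\|\Psi\|^2=1+2\Gamma\int\phi\,(G_1*\phi)(\bar n-n)+O(L^2/N)=1+o(N^{-1/2}).
$$

**Light atom.** By Eq. (4) with $\kappa=1$, the first term of Eq. (5) equals

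$$
-\|\Psi\|^2+\frac{\Gamma^2}{N^2}\Big[\frac{\ln(1/k)}{2\pi}\int\rho\phi^2-\int\rho\phi\;G_1*(\rho\phi)+\mathcal X\Big].
$$

The kernel $G_1$ is positive definite, so the middle integral is at least its linearization about $\rho=Nn$, which is $N^2(I_1+2\Delta)/\Gamma$. The light-atom term is thus at most

$$
-\|\Psi\|^2-\Gamma\Delta+\frac{\Gamma^2I_1}{4\pi N}\Big[\ln\frac{4\pi N}{ek^2}-\frac{4\pi N}\Gamma+\frac{I_2}{I_1}+o(1)\Big].\tag{28}
$$

**Heavy atoms.** Integrating by parts in Eq. (3), we write the second term of Eq. (5) as $\varepsilon\int\chi^2\Phi(-\nabla_X^2\Phi)$ plus a remainder. Since all terms of $\chi$ are positive, the remainder is at most

$$
\frac{\varepsilon\Gamma^2}{N^2}\sum_i\lim_{r\to0}\Big\langle\int_{|y-x_i|>r}\big|\nabla_i[\phi(x_i)G_1(y-x_i)]\big|^2dy-\frac{2\pi\phi^2(x_i)G_1^2(r)}{\ln(a/r)}\Big\rangle .
$$

Each limit is $O(1+|\ln a|)=O(N)$, so this expression is $O(N^{-2})$.

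Next we use $-h^2\nabla_X^2\Phi=[{\rm Tr}HP_N-\sum_iU(x_i)]\Phi$. It shows that the main part equals $\varepsilon T\|\Psi\|^2$ minus $\varepsilon/h^2$ times the covariance of $\sum_iU(x_i)$ and $\|\chi\|^2$. By Eq. (18) this correction is $O(N^{-7/6})$.

We add the two contributions and divide by $\|\Psi\|^2$. The terms $\Gamma\Delta$ in Eqs. (26) and (28) cancel up to $o(1/N)$, and

$$
E_{N+1}\le\mathcal E(R_*)[1+o(1)].\tag{29}
$$

## 6 Beyond-mean-field lower bound

### 6.1 Fixing the size and the coarse density

We first localize the collective variables of the heavy atoms. This plays the role of the reduction to finitely many classical modes in the strong-coupling polaron problem [17].

Let $r_j(X)$ be the smallest radius of a disc containing $j$ heavy atoms. Define the inverse size

$$
\Theta(X)=\max\Big\{\Theta_0,\ \max_{j\ge N^{4/5}}\frac{(j/N)^2}{r_j}\Big\},\qquad\Theta_0=kN^{-2}e^{2\pi N/\Gamma}.
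$$

Each $r_j$ is 1-Lipschitz, so $|\nabla_X\ln\Theta|\le N^{2/5}\Theta$. Take a smooth $J$ supported in $(-1,1)$ with $\sum_{j\in\mathbb Z}J^2(t-j)=1$, and multiply $\Psi$ by $J(\ln(\Theta/\Theta_0)-j)$ for $j\ge0$. On the $j$th piece we choose the unit $\Theta_0e^j=1$. Then $\Theta\le e$ and $k=N^2e^{-2\pi N/\Gamma-j}$.

Let $n_X=N^{-1}\sum_i\delta_{x_i}$ and $n_X(f)=\int f\,dn_X$. Take a smooth partition $\sum_z\zeta_z=1$ of the plane on a grid of spacing $\ell=N^{-1/20}$. We multiply each piece further by $\prod_zJ(N^{3/4}n_X(\zeta_z)-j_z)$, with integers $j_z$. We call the support of a product of all these factors a *cell*.

By density we may assume that $\Psi$ meets finitely many cells. The multipliers depend only on $X$ and their squares sum to one, so Eq. (3) gives the usual IMS localization formula. In the unit of the cell, the localization error is

$$
C\varepsilon\,(N^{4/5}+N^{1/2}\ell^{-2})=o(1/N).
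$$

It suffices to bound the energy in each cell. If $k<e^{-2\pi N/\Gamma}$ in a cell, we raise $k$ to this value, which only lowers the energy. Thus $\ln(1/k)=2\pi N/\Gamma+O(L)$ in all cells.

Cells have two useful properties. First, a disc of radius $r$ has $n_X$-measure at most $N^{-1/5}+C\sqrt r$. Any radial function $F$ that decreases to zero therefore obeys

$$
\sup_x\,(F*n_X)(x)\le N^{-1/5}F(0)+C\int_0^\infty\sqrt r\,|F'(r)|\,dr.\tag{30}
$$

Second, let $f^\flat=\sum_z\zeta_z\int f\zeta_z/\int\zeta_z$ be the coarse-grained version of $f$. For $X,X'$ in the same cell,

$$
|n_X(f^\flat)-n_{X'}(f^\flat)|\le CN^{-3/4}\ell^{-2}\|f\|_1=CN^{-13/20}\|f\|_1.\tag{31}
$$

### 6.2 Separating light and heavy motion

The energy (5) depends on $k$ only through $-(1+\varepsilon)\ln k\sum_i\|\xi_i\|^2/2\pi$. It is therefore exactly unchanged if we replace $k$ by

$$
k_1=ke^{\varepsilon N^{3/2}}=k[1+o(1)]\qquad\text{and}\qquad k_2=ke^{-N^{3/2}}
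$$

in its first and second terms, respectively. The heavy atoms now see an extremely weak scatterer.

**Heavy atoms.** The momentum-space form of Eq. (4) for one scatterer at the origin is

$$
q_{k_2,0}[\chi]=\lim_{\Lambda\to\infty}\Big[\int_{|p|<\Lambda}p^2|\hat\chi|^2-\frac{|\int_{|p|<\Lambda}\hat\chi|^2}{\int_{|p|<\Lambda}(p^2+k_2^2)^{-1}}\Big].
$$

By the Cauchy-Schwarz inequality, $q_{k_2,y}\ge\tau(p)$ whenever $\tau<p^2$ and $\int[(p^2-\tau)^{-1}-(p^2+k_2^2)^{-1}]d^2p<0$. We choose

$$
\tau=p^2-\frac{1+p^2}{1+\theta(p)},\qquad\theta=N^{5/4}\,\mathbf 1_{|p|\le N^{20}}+(1+p^2)^{-1/N}.
$$

The integral equals $2\pi\ln k_2+O(N^{5/4}L)$, which is negative. For $|p|\le N^{20}$ we have $\tau\ge p^2-N^{-5/4}(1+p^2)$. For larger momenta, $\tau\ge\frac13|p|^{2-2/N}$.

**Light atom.** By Eq. (4), $q_{k_1,X}\ge-\kappa^2$. Here $\kappa=\kappa(X)$ is fixed by the condition that $\ln(\kappa/k_1)/2\pi$ be the largest eigenvalue of the matrix with entries $G_\kappa(x_i-x_j)$ and zero diagonal.

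Let $r_X$ be the smallest distance between heavy atoms. Bounding this eigenvalue by the row sums and using Eq. (30),

$$
cN+\ln\kappa\le N^{4/5}K_0(\kappa r_X)+CN\kappa^{-1/2}.
$$

Hence either $\kappa\le C$, or $\kappa>1$ and $\kappa^{1+N^{-4/5}}\le2e^{-cN^{1/5}}/r_X$. We distinguish two cases.

If $r_X<N^{-10}$, both alternatives give $\kappa^2\le CN^{-10}r_X^{-2+2/N}$. The fractional Hardy inequality [18] states that $|x|^{-2+2/N}\le CN^2|p|^{2-2/N}$. These configurations thus cost at most $CN^{-7}\sum_i|p_i|^{2-2/N}$, which is absorbed by $\varepsilon\sum_i\tau(p_i)$.

If $r_X\ge N^{-10}$, then $\kappa\le C$. Set $\Lambda=N^{11}$ and $\mathcal T=p^2+p^4/\Lambda^2$. By partial fractions, the kernel of $(\mathcal T+\kappa^2)^{-1}$ is $G_\kappa-G_\Lambda+O(L\Lambda^{-2})$. At the origin it is $\ln(\Lambda/\kappa)/2\pi$ to this accuracy, and $G_\Lambda(r_X)$ is exponentially small. The Birman-Schwinger principle gives

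$$
-\kappa^2\ge\lambda(X)\equiv\inf{\rm spec}(\mathcal T-\Gamma'n_X),\qquad\frac N{\Gamma'}=\frac{\ln(\Lambda/k_1)}{2\pi}-\frac1N .
$$

Note that

$$
\Gamma-\Gamma'=\frac{\Gamma^2}{4\pi N}\Big[\ln\frac{\Lambda^2}{k^2}-\frac{4\pi N}\Gamma+o(1)\Big]=O(L/N).\tag{32}
$$

For $1\le q\le N$, the kernel of $(\mathcal T+q^2)^{-1}$ is positive and at most $C\min\{L,G_q\}$. The Schur test and Eq. (30) give

$$
n_X(u^2)\le C(LN^{-1/5}+q^{-1/2})\langle u,(\mathcal T+q^2)u\rangle.\tag{33}
$$

Taking $q$ to be a large constant shows that $-C\le\lambda(X)\le0$ throughout the cell.

The energy in a cell is now bounded below by an operator in $X$ alone,

$$
(1-2N^{-5/4})\,\varepsilon\sum_i\min\{p_i^2,N^{20}\}+\lambda(X)-o(1/N).\tag{34}
$$

In the original units, cells with $j=0$ have energy at least $-C\Theta_0^2=O(N^{-2})\mathcal E(R_*)$. It remains to treat states supported in a cell with $j\ge1$ for which the expectation of (34) is negative.

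Projecting such a state on $p_i^2\le N^{20}$ for all $i$ changes it by $O(N^{-9})$ in norm. Call the normalized result $\psi$. Up to $o(1/N)$, the energy is at least $\varepsilon T+\langle\lambda\rangle$, where we set $\lambda=0$ outside the cell. The weight of $\psi$ outside the cell is negligible in all estimates below.

### 6.3 Expansion of the light-atom energy

We check the hypotheses of the lemma. Clearly $\varepsilon T\le C$.

In the cell, $\Theta>\Theta_0$ and $\Theta\ge1/e$. Hence, for some dyadic number $t\in[N^{-1/5},1]$, a square of the grid with spacing $t^2$ contains at least $ctN$ atoms. Neumann bracketing bounds the kinetic energy of these atoms below by $cN^2/t^2$, so this event has probability at most $Ct^2T/N^2$. Summing over $t$ gives $\varepsilon T\ge c$.

Write $\|u\|_*^2=\langle u,(\mathcal T+1)u\rangle$ and split $u=u_1+u_2$ into low and high momenta at $q=\ell^{-1/4}$. Equation (33) controls the terms of $n_X(u^2)$ that contain $u_2$. For $u_1^2$ we use Eq. (31) and $\|u_1^2-(u_1^2)^\flat\|_\infty\le C\ell q^2\|u\|_*^2$. For $X$ in the cell, the fluctuation $\delta n=n_X-\bar n$ thus obeys

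$$
|\delta n(u^2)|\le CN^{-c}\|u\|_*^2.\tag{35}
$$

In particular $\lambda(X)=\bar\lambda+O(N^{-c})$, and the lemma applies. We pass to the unit that it provides and denote its physical length by $R$. The ratio $\Lambda/k$ is unchanged.

Let $\mathcal A=\mathcal T-\Gamma'\bar n-\bar\lambda\ge0$. Equation (24) and $\|\bar n\|_2\le C$ imply $\bar n\to n$ in $L^{3/2}$. The gap of $p^2-V$ therefore persists, and $\langle u,\mathcal Au\rangle\ge c\|u\|_*^2$ for $u\perp\bar\phi$.

Now split $u=u_<+u_>$ at $p_0=L^{20}$. From $\|u_>\|_4\le Cp_0^{-1/2}\|u\|_*$ and $\langle u_<,\mathcal Au_<\rangle\ge0$ we get $\langle u,\mathcal Au\rangle\ge\|u_>\|_*^2-CL^{-10}\|u\|_*^2$. A convex combination of the two bounds gives, for $u\perp\bar\phi$,

$$
\langle u,\mathcal Au\rangle\ge(1-L^{-2})\|u_>\|_*^2+cL^{-2}\|u\|_*^2.
$$

In a real normalized state $t\bar\phi+u$ with $u\perp\bar\phi$, the expectation of $\mathcal T-\Gamma'n_X$ is

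$$
\bar\lambda-\Gamma'(1-\|u\|^2)\,\delta n(\bar\phi^2)+\langle u,\mathcal Au\rangle-\Gamma'\delta n(u^2)-2t\Gamma'\delta n(\bar\phi u)+O\big(\Lambda^{-1}(1+\|u\|_*)\big).
$$

By Eq. (35), the terms with $\delta n$ that are quadratic in $u$ are absorbed by $cL^{-2}\|u\|_*^2$. We complete the squares in $u_<$ and $u_>$ and average over $X$. The term $\delta n(\bar\phi^2)$ averages to zero, and

$$
\langle\lambda\rangle\ge\bar\lambda-\frac{\Gamma'^2}{1-L^{-2}}\mathcal V_>-CL^2\mathcal V_<-o(1/N),\tag{36}
$$

where

$$
\mathcal V_\gtrless=\int_{|p|\gtrless p_0}\frac{d^2p}{(2\pi)^2}\frac{\langle|\delta n(\bar\phi e^{ip\cdot x})|^2\rangle}{\mathcal T(p)+1}.
$$

The total weight in this integral is $\ln\Lambda/2\pi+o(1)=O(L)$.

### 6.4 Evaluation of the fluctuations

Let $f$ be $\bar\phi\cos(p\cdot x)$ or $\bar\phi\sin(p\cdot x)$.

For $|p|<p_0$ we write $f=f^\flat+(f-f^\flat)$. Integrating the equation for $\bar\phi$ gives $\|\bar\phi\|_1\le C$. By Eq. (31), the variance of $n_X(f^\flat)$ is then $O(N^{-13/10})$. The $L^2$ and $L^\infty$ norms of $f-f^\flat$ are at most $Cp_0\sqrt\ell$. By Eqs. (20) and (22), its contribution to the variance is at most $CL^4p_0^2\ell(1+W)/N$. Hence

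$$
L^2\mathcal V_<=o(1)(1+W)/N.
$$

For $|p|>p_0$ we bound the variance by $\|\hat A_f\psi\|^2/N^2$ and insert Eq. (22). For the term $\hat O_f\psi$ we use $\mathcal T(p)\ge p_0^2$, Plancherel's theorem and Eq. (20). The triangle inequality gives

$$
N\sqrt{\mathcal V_>}\le\sqrt{\mathcal V_0}+CL^2\big(\sqrt N/p_0+N^{3/8}\big)\sqrt{1+W}.
$$

Here $\mathcal V_0$ is the same weighted integral, over all $p$, of the Fermi-sea variances ${\rm Var}_P(f)$. By Eq. (24) we may replace $\bar\phi$ by $\phi$ in it, with an error $o(N)$. This yields

$$
\mathcal V_0=NI_1\frac{\ln\Lambda}{2\pi}-\mathcal X+o(N).
$$

Equation (16) now gives

$$
\mathcal V_>\le\frac{I_1}{4\pi N}\Big[\ln\frac{e\Lambda^2}{4\pi N}-\frac{I_2}{I_1}\Big]+o(1)\frac{1+W}N.\tag{37}
$$

We combine Eqs. (23), (32), (36) and (37). The cutoff $\Lambda$ cancels, and the term $cW/N$ in Eq. (23) absorbs all errors containing $W$. In the original units, the energy in the cell is at least

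$$
\mathcal E(R)-\frac{o(1)}{NR^2}\ \ge\ \mathcal E(R_*)[1+o(1)].
$$

In the cells where $k$ was raised, the bracket of Eq. (11), evaluated with the raised $k$, is at least $L-C>0$. Such cells contain no state of negative energy. Summing over cells and using Eq. (29) proves Eq. (1).

## 7 Conclusion

We have obtained the large-$N$ energy of the zero-range $N+1$ cluster including its preexponential factor. Shell effects, and correlations beyond those considered in Ref. [4], do not contribute to this factor. The only addition to the TF formula is $e^{-w}$.

The constant $w$ vanishes as $\alpha\to2\pi C_T$. In the opposite limit, inserting the small-$\alpha$ asymptotes of Ref. [4] into Eq. (2) gives $w\to1/6$.

Since Eq. (1) is uniform in $\alpha$, we can compare neighbouring clusters at the same mass ratio. By Eq. (6), $\Gamma(\alpha)$ is a minimum of affine functions of $\alpha$, with slope $\int n^2/(2I_1)=1/(\alpha I_1)$. Therefore

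$$
E_{N+1}/E_{(N-1)+1}\to e^s .
$$

Removing one heavy atom thus costs the fraction $1-e^{-s}$ of the total binding energy. The chemical potential $sE_{N+1}$, obtained in Ref. [5] by differentiating with respect to $N$, is the small-$s$ form of this result.

Our proof gives no rate for the remainder in Eq. (1). It also does not cover $\alpha\ge2\pi C_T$, so it does not establish the predicted absence of binding there.

## Appendix A: The Thomas-Fermi minimizer

Let $F(v)=\frac14(v^2-\mu)_+^2-\frac12v^2$ and $f=F'$. The constraint defining $S$ is $\int F(v)\ge0$.

**Existence and compactness.** We follow Ref. [19]. The Gagliardo-Nirenberg inequality gives $S>0$. Dilate a minimizing sequence $v_j$ to a fixed $L^2$ norm. Its $L^4$ norm is then bounded below, so after translations it has a weak limit $v\ne0$.

By the Brezis-Lieb lemma, $\int F(v_j)=\int F(v)+\int F(v_j-v)+o(1)$. If $\int F(v)<0$, then $v_j-v$ is admissible with kinetic energy below $S$, which is impossible. Hence $v$ is a minimizer and the gradients converge strongly. Also $\int F(v)=0$, since otherwise we could reduce its amplitude. For sequences obeying Eq. (8), this implies convergence in $H^1$.

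By rearrangement and its equality case [20], every minimizer is, up to the symmetries, a radial solution $Q>0$ of $-\nabla^2Q=f(Q)$ with $Q'<0$.

**Nondegeneracy.** We adapt the oscillation argument familiar from power nonlinearities [21]. Minimality makes $\mathcal L=-\nabla^2-f'(Q)$ nonnegative on $f(Q)^\perp$. Direct calculation gives

$$
\mathcal LQ=-2Q^3\mathbf 1_B,\qquad\mathcal L(x\cdot\nabla Q)=2f(Q),\qquad\mathcal L(Q+x\cdot\nabla Q)=-2Q(1+\mu\mathbf 1_B).
$$

Thus $\mathcal L$ has exactly one negative eigenvalue, and a radial zero mode would change sign exactly once. It would also be orthogonal to $Q^3\mathbf 1_B-tQ(1+\mu\mathbf 1_B)$ for all $t$. For a suitable $t\ge0$ this function is nonnegative inside the node and nonpositive outside, which is a contradiction.

In the sector of unit angular momentum, $Q'$ is the nodeless ground state. Higher sectors are strictly positive. The kernel of $\mathcal L$ is therefore spanned by the components of $\nabla Q$.

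**Uniqueness.** McLeod's theorem [22] gives at most one positive decaying radial solution under the following conditions:

- $f\in C^1$, with $f(0)=0$ and $f'(0)<0$;
- $f$ has a single positive zero, which is simple;
- $vf'/f\le1$ below this zero, and $vf'/f$ is decreasing and greater than 1 above it.

These conditions hold if we round off the corner of $(v^2-\mu)_+$ convexly in a small neighbourhood of $v^2=\mu$. Indeed, $f/v$ remains nondecreasing, and above the zero $vf'/f=3+2(1+\mu)/(v^2-1-\mu)$.

Since $\mathcal L$ is invertible on radial functions and $\{Q^2=\mu\}$ has measure zero, the contraction principle gives a positive solution of the rounded equation near each $Q$. Two distinct minimizers would thus contradict McLeod's theorem. Uniqueness and compactness also imply that $Q$ depends continuously on $\mu$.

**Stability.** A null vector of the quadratic form of $\mathcal L$ on $f(Q)^\perp$ satisfies $\mathcal Lu\propto f(Q)$. It is therefore a combination of $\nabla Q$ and $x\cdot\nabla Q$. The latter is not orthogonal to $Q$, so $\mathcal L$ is coercive in $H^1$ on the complement of $Q$, $VQ$ and $\nabla Q$.

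For $v$ as in Eq. (10), compactness makes $u=v-Q$ small, and the translation can be chosen so that $u\perp\nabla Q$. Equation (8) gives $\langle Q,u\rangle,\langle VQ,u\rangle=O(\|u\|_{H^1}^2)$. Expanding $\|\nabla v\|^2-2\int F(v)$ gives

$$
\|\nabla v\|^2-S=\langle u,\mathcal Lu\rangle+o(\|u\|_{H^1}^2),
$$

which proves Eq. (10).

**Range of $\alpha$.** As $\mu\to0$, $Q$ tends to the Townes profile and $\alpha\to2\pi C_T$.

For large $\mu$, take a trial function equal to $\sqrt{2\mu}$ for $r<\mu^{-1/2}$ that decreases logarithmically to zero at $r=1$. It gives $S=O(\mu/\ln\mu)$, so $\Gamma\le S/\mu\to0$. The condition $E_{\rm TF}=0$ and the Gagliardo-Nirenberg inequality give $\alpha\le C\Gamma^2$, so $\alpha\to0$.

Finally, the equality case of Eq. (9) shows that $\alpha$ determines $Q$. The continuous map $\mu\mapsto\alpha$ is thus a bijection onto $(0,2\pi C_T)$.

## Appendix B: Semiclassical estimates

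**Closed orbits have measure zero.** Consider the classical motion on $\xi^2=V(r)$ with angular momentum $l$.

The function $Q'^2+2F(Q)$ decreases to zero, and $Qf(Q)\ge2F(Q)$. Hence

$$
(-rQ'/Q)'=r\,[Q'^2+Qf(Q)]/Q^2>0.
$$

It follows that $-rV'/V$ has a positive derivative, and that $r^2V$ has a single, nondegenerate maximum. Since $V$ is analytic in $B$, the angle $\vartheta(l)$ swept between the turning points is analytic for $0<l<l_{\max}$. With $\sigma=r^2$, its limits are

$$
\vartheta(0^+)=\frac\pi2,\qquad\vartheta(l_{\max}^-)=\frac\pi{\sqrt{4-2\sigma^2V_{\sigma\sigma}/V}},
$$

where the second expression is evaluated on the circular orbit.

Let $\bar f(r)$ be the average of $f(Q)$ over the disc of radius $r$. The radial equation gives $Q_\sigma=-\bar f/4$, so $\bar f>0$. Moreover $\bar f(r)>f(Q(r))$, because $f(Q)$ decreases wherever it is positive. Thus $\bar f$ decreases, $Q_{\sigma\sigma}>0$ and $V_{\sigma\sigma}>0$.

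The two limits of $\vartheta$ therefore differ, and $\vartheta/\pi$ is rational for only countably many $l$. The closed orbits have Liouville measure zero.

**Proof of Eq. (12).** For a fixed potential this is the Riesz-mean expansion of Ref. [23]. We recall the argument [14] to show that it is uniform in $b$. In this proof $H$ includes $b$.

Let $g\ge0$ be a smooth compactly supported cutoff. It equals one on the spectrum up to a small positive energy and vanishes above a slightly larger one. Zero is a regular value of $\xi^2+U$, so the sharp Weyl law gives the first bound in Eq. (13).

Smooth the function $\min\{E,0\}$ on the scale $h/t_1$, using a kernel whose Fourier transform equals one near zero and vanishes for times $|t|>t_1$. By the level-counting bound, this changes ${\rm Tr}\,g(H)\min\{H,0\}$ by at most $C/t_1$ for $t_1\geq1$.

For a small fixed time cutoff, stationary phase gives the Weyl expansion, uniformly in $b$. For a function $\varphi$ of the energy its first two terms are

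$$
\frac1{4\pi h^2}\int\!dx\int_0^\infty\varphi(U+b+E)\,dE+\frac1{48\pi}\int\varphi'(U+b)\nabla^2(U+b).
$$

For $\varphi(E)=\min\{E,0\}$ they give the right side of Eq. (12).

The difference between the two smoothings is $h\,{\rm Tr}\,g(H)\zeta(H/h)$, with $\hat\zeta$ smooth and supported in $c\le|t|\le t_1$. Cover the zero-energy orbits of period at most $t_1$ by a phase-space cutoff of arbitrarily small Liouville measure. By the short-time trace formula, its contribution is at most a constant times this measure, plus $o(1)$. By Egorov's theorem, the complement contributes $O(h^\infty)$.

The same cutoff works for all small $b$, because the flows converge on bounded time intervals. Letting $t_1\to\infty$ last proves Eq. (12).

**Remaining bounds in Eq. (13).** Estimates of this kind are known [24,25], and we derive the versions that we need. For $x$ in a compact set and $|t|\le t_0$ small, the WKB parametrix [14] gives, up to $O(h^\infty)$,

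$$
[g(H)e^{-itH/h}](x,x)=\frac1{4\pi h^2}\int_0^\infty e^{-it(U_t+E)/h}\beta(t,E)\,dE.\tag{38}
$$

To obtain this, apply the Morse lemma in $\xi$ to the phase $\xi^2+U-t\,\xi\cdot\nabla U+O(t^2)$ and integrate over angles. The critical value is $U_t=U(x)+O(t^2)$. The amplitude is smooth and compactly supported, with $\beta(0,E)=g(U+E)+O(h)$.

Expression (38) is bounded by $C\min\{h^{-2},(h|t|)^{-1}\}$. Integrating over $t$ gives $\Pi(x,x)\le CL/h$. Thus $\rho_P$ differs by $O(L/h)$ from its version smoothed on the energy scale $h$. That version is obtained by integrating Eq. (38) against the Fourier transform of the step function, which is of size $1/|t|$, with a smooth time cutoff.

Replacing $U_t$ by $U$ and $\beta(t,E)$ by $\beta(0,E)$ gives $Nn+O(1/h)$. The change of amplitude costs

$$
C\int_0^{t_0}h^{-2}\min\{t,h\}\,\frac{dt}t\le\frac{CL}h .
$$

For the change of phase we use $\int_0^\infty e^{-itE/h}\beta(0,E)dE=h\beta(0,0)/(it)+O(h^2/t^2)$. The cost is at most $Ch^{-1}(1+|\mathcal I|)$, where

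$$
\mathcal I=\int\big(e^{-itU_t/h}-e^{-itU/h}\big)\frac{dt}{t^2}
$$

with the same time cutoff.

Taking absolute values gives $|\mathcal I|\le Ch^{-1/3}$. For a second bound, split the integral smoothly at $|t|\sim c\sqrt{|U|}$. The outer part is $O(|U|^{-1/2})$. In the inner part, write the difference of exponentials as an integral over the interpolated phases. The amplitude is then $O(t/h)$ and the derivative of the phase is comparable to $|U|/h$. One integration by parts again gives $O(|U|^{-1/2})$. Altogether,

$$
|\rho_P-Nn|\le\frac Ch\Big[L+(|U|+h^{2/3})^{-1/2}\Big].
$$

Since $U$ has a simple zero at $r_0$, this proves the last bound in Eq. (13) on the set $d<1$. On the set $d=1$ it follows from $\rho_P\le Ch^{-2}$ and $\int d^3\rho_P\le Ch^{2/3}$, which were obtained in Sec. 3.1 without Eq. (13).

## References

[1] L. Pricoupenko and P. Pedri, Phys. Rev. A **82**, 033625 (2010).

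[2] J. Levinsen and M. M. Parish, Phys. Rev. Lett. **110**, 055304 (2013).

[3] R. Liu, C. Peng and X. Cui, Phys. Rev. Lett. **129**, 073401 (2022).

[4] J. Givois, A. Tononi and D. S. Petrov, *Heavy-light $N+1$ clusters of two-dimensional fermions*, arXiv:2310.11330.

[5] J. Givois and D. S. Petrov, *Absence of binding of heavy fermions by two light atoms in two dimensions*, arXiv:2405.04035.

[6] G. Dell'Antonio, R. Figari and A. Teta, Ann. Inst. H. Poincaré Phys. Théor. **60**, 253 (1994).

[7] M. Griesemer and U. Linden, *Stability of the two-dimensional Fermi polaron*, arXiv:1709.02691.

[8] H.-W. Hammer and D. T. Son, Phys. Rev. Lett. **93**, 250408 (2004).

[9] D. S. Petrov, *Beyond-mean-field analysis of the Townes soliton and its breathing mode*, arXiv:2412.17078.

[10] R. L. Frank and R. Seiringer, *Large particle number asymptotics for point-interacting bosons in the plane*, arXiv:2611.06669.

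[11] J. Schwinger, Phys. Rev. A **24**, 2353 (1981).

[12] C. Fefferman and L. Seco, Adv. Math. **107**, 1 (1994).

[13] M.-I. Trappe, Y. L. Len, H. K. Ng, C. A. Müller and B.-G. Englert, *Leading gradient correction to the kinetic energy for two-dimensional fermion gases*, arXiv:1512.07367.

[14] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit*, Cambridge University Press (1999).

[15] M. Rumin, Duke Math. J. **160**, 567 (2011).

[16] R. L. Frank, M. Lewin, E. H. Lieb and R. Seiringer, Duke Math. J. **162**, 435 (2013).

[17] E. H. Lieb and L. E. Thomas, Commun. Math. Phys. **183**, 511 (1997).

[18] I. W. Herbst, Commun. Math. Phys. **53**, 285 (1977).

[19] H. Brezis and E. H. Lieb, Commun. Math. Phys. **96**, 97 (1984).

[20] J. E. Brothers and W. P. Ziemer, J. Reine Angew. Math. **384**, 153 (1988).

[21] M. K. Kwong, Arch. Rational Mech. Anal. **105**, 243 (1989).

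[22] K. McLeod, Trans. Amer. Math. Soc. **339**, 495 (1993).

[23] B. Helffer and D. Robert, Asymptotic Anal. **3**, 91 (1990).

[24] H. Koch, D. Tataru and M. Zworski, Ann. Henri Poincaré **8**, 885 (2007).

[25] V. Ivrii, *Short loops and pointwise spectral asymptotics*, arXiv:1005.0713.
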